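\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title[Lie groups in Bergman spaces]{Faithful representations of Lie groups in Bergman spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short, self-contained proof that every Lie group, unimodular or not, has a faithful, strongly continuous unitary representation in the Bergman space of a strongly pseudoconvex tube around the group. The holomorphic functions come from one explicit series.\end{abstract}

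\maketitle

\section{Introduction}

Let $G$ be a Lie group of dimension $n$, and let $B_\epsilon$ be the ball of radius $\epsilon$ in its Lie algebra $\g$, for some Euclidean norm. When $\epsilon$ is small, the product
\[M_\epsilon=B_\epsilon\times G\]
has a natural complex structure, in which $(Y,g)$ plays the role of $\exp(iY)g$. This is a Grauert tube of the kind constructed by Heinzner, Huckleberry and Kutzschebauch \cite{HHK}, and $G$ acts on it by the biholomorphisms $(Y,g)t=(Y,gt)$.

Let $dg$ be a right Haar measure. The Bergman space $L^2\mathcal O(M_\epsilon)$ consists of the holomorphic functions that are square-integrable for $dY\,dg$, and $G$ acts on it by $\mathcal R(t)F(z)=F(zt)$. For noncompact $G$ it is not obvious that this space contains anything but zero. Della Sala and Perez \cite[Thm.\ 1.1]{DP1} proved that every unimodular $G$ has a strongly continuous unitary representation with compact kernel in the Bergman space of such a tube. We prove their theorem in the following stronger form.

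\begin{theorem}\label{main} Let $G$ be any Lie group of dimension $n$. For all sufficiently small $\epsilon>0$, the tube $M_\epsilon$ is a strongly pseudoconvex complex manifold, diffeomorphic to the product of $G$ with an $n$-ball, and $\mathcal R$ is a strongly continuous unitary representation of $G$ in $L^2\mathcal O(M_\epsilon)$ with $\ker\mathcal R=\{e\}$.\end{theorem}

A few more lines identify the representation.

\begin{corollary}\label{regular} For these $\epsilon$, $\mathcal R$ is unitarily equivalent to the right regular representation of $G$.\end{corollary}

\begin{rem} On general $G$-manifolds the Bergman space can vanish: there is a Stein example with $G$ nonunimodular in \cite{GHS}. The theorem shows that this does not happen for thin tubes around the group.\end{rem}

The proof in \cite{DP1} adds a circle factor to the tube, shows that convolutions of powers of a Levi polynomial remain singular at the boundary, and applies the $G$-Fredholm theory of the $\bar\partial$-Neumann problem from \cite{P1,P2}. The sequel \cite{DP2} dispenses with the circle, but keeps this machinery and the unimodularity it requires.

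We work on the group instead, and continue left translations of functions $f\in L^2(G)$ to complex values of the parameter. Conjugation by a translation only changes the constant coefficients of the invariant Laplacian $\Delta$, so the conjugates of $(1+\Delta)^{-1}$ form a holomorphic family. If $f$ has bounded spectrum, its translates then satisfy a linear differential equation with \emph{bounded holomorphic} coefficients, and Picard iteration gives the continuation. The tools are Lie's third theorem, the Neumann series, the identity theorem, and the spectral theorem for one bounded operator. We need no $\bar\partial$-equation, heat kernel, or elliptic regularity.

The continuation statement, Prop.\ \ref{series}, is a form of the classical density theorem for analytic vectors, due to Cartier and Dixmier \cite{CD} for unitary representations and to Nelson \cite{N} and Langlands in general; see also \cite{Ga,R}. The use of the Laplacian goes back to Nelson. The known proofs of that theorem rely on structure theory, on parabolic equations, or on regularity theory and commutator estimates. An elementary one for linear algebraic groups is in \cite{L}. We prove what we need directly, by an argument that we have not seen in this setting. Its device, conjugating a resolvent into a holomorphic family, is borrowed from the theory of Schr\"odinger operators \cite{AC,CT}, \cite[Ch.\ VII]{K}. The passage from a neighborhood of $e$ to a whole tube in Sect.\ \ref{berg} is standard, {\it cf.}\ \cite[Lemma 3.2]{GKS}.

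\section{Preliminaries}

Fix an orthonormal basis $X_1,\dots,X_n$ of $\g$. For $Z=\sum z_jX_j\in\g^{\mathbb C}$ put $|Z|^2=\sum|z_j|^2$, and let $D_r=\{Z\in\g^{\mathbb C}:|Z|<r\}$.

\subsection{The tubes} By Lie's third theorem there is a complex Lie group $K$ with Lie algebra $\g^{\mathbb C}$. The local homomorphism $\exp_GY\mapsto\exp_KY$ identifies a small open neighborhood $N$ of $e\in G$ with a subset of $K$, in such a way that any relation $ab=c$ in $G$ with $a,b,c\in N$ also holds in $K$.

\begin{lemma}\label{tube} If $\epsilon_0>0$ and the open neighborhood $U$ of $e\in G$ are small enough, the maps
\[\kappa_t:B_{\epsilon_0}\times Ut\longrightarrow K,\qquad \kappa_t(Y,ht)=\exp(iY)h\qquad(t\in G)\]
form a holomorphic atlas on $M_{\epsilon_0}$. The group acts by biholomorphisms, $G=\{0\}\times G$ is totally real, and $M_\epsilon$ is strongly pseudoconvex for $\epsilon<\epsilon_0$.\end{lemma}

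\begin{proof} The differential of $\kappa_e$ at $(0,e)$ is $(Y,X)\mapsto X+iY$. Hence, for small $\epsilon_0$ and $U$, each $\kappa_t$ is a diffeomorphism onto an open set, and $G$ is totally real. Take $U^{-1}U\subset N$. If $ht=h't'$ with $h,h'\in U$, then $c=t(t')^{-1}=h^{-1}h'$ lies in $N$ and $h'=hc$. So $\kappa_{t'}=\kappa_t\cdot c$ on the overlap, and the transition maps are right translations of $K$. The action of $G$ permutes the charts and is therefore holomorphic.

In the coordinates $x+iy\in\g^{\mathbb C}$ defined by $\exp(x+iy)=\exp(iY)h$, we have $|Y|^2=|y|^2+O(|x+iy|^3)$. Thus $|Y|^2$ is strongly plurisubharmonic near $(0,e)$. By invariance it is so on all of $M_{\epsilon_0}$, once $\epsilon_0$ is decreased.\end{proof}

As usual, $L^2\mathcal O(M_\epsilon)$ is closed in $L^2(M_\epsilon)$. Right translation on $L^2(M_\epsilon)$ is unitary, and it is strongly continuous because it is so on the dense subspace $C_c(M_\epsilon)$. Hence $\mathcal R$ is a strongly continuous unitary representation, and only its kernel is in question.

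\subsection{Left translations} Let $H=L^2(G,dg)$ and $(L_gu)(x)=u(gx)$. Then
\[L_{hg}=L_gL_h,\qquad \langle L_gu,L_gv\rangle=m(g)\langle u,v\rangle,\]
where $m$ is a continuous positive function, equal to $1$ if $G$ is unimodular. Let $X\in\g$ act by $Xu(x)=\frac{d}{ds}\big|_{s=0}u(\exp(sX)x)$, and extend this complex-linearly to $\g^{\mathbb C}$. Let $V$ be the Sobolev space obtained by completing $C_c^\infty(G)$ with respect to
\[\langle u,v\rangle_V=\langle u,v\rangle+\sum_j\langle X_ju,X_jv\rangle.\]
It is a dense subspace of $H$, and $\|Zu\|\le|Z|\,\|u\|_V$ for $Z\in\g^{\mathbb C}$. For $X,Y\in\g$ and $u\in C_c^\infty(G)$, the chain rule gives
\begin{align}
L_gXu&=(\Ad(g^{-1})X)\,L_gu,\label{Ad}\\
L_{\exp sY}u&=u+\int_0^sYL_{\exp\sigma Y}u\,d\sigma.\label{ftc}
\end{align}
By \eqref{Ad}, $L_g$ is an automorphism of $V$, with norm locally bounded in $g$. Both identities extend to $u\in V$ by continuity.

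\section{Holomorphic continuation of translations}

Let $J:V\to H$ be the inclusion and $J^*:H\to V$ its adjoint. We write $S=J^*$; this is the weak form of $(1+\Delta)^{-1}$. Regarded as the operator $JJ^*$ on $H$, it satisfies $0\le S\le I$, and it is injective because $V$ is dense.

\begin{lemma}\label{family} There are $r>0$ and operators $S_Z:H\to V$ of norm at most $2$, depending holomorphically on $Z\in D_r$, such that
\begin{equation}\label{conj}L_{\exp Y}\,S=S_Y\,L_{\exp Y}\qquad(Y\in B_r).\end{equation}
\end{lemma}

\begin{proof} Let $A(Z)$ be the matrix of $e^{-\ad Z}$, and let $a(Z)=A(Z)A(Z)^T$, with no complex conjugation. This is an entire function with $a(0)=I$. Choose $r$ so that $\|a(Z)-I\|\le1/2$ on $D_r$, and define bounded operators $Q_Z$ on $V$ by
\[\langle Q_Zu,v\rangle_V=\langle u,v\rangle+\sum_{j,k}a_{jk}(Z)\langle X_ju,X_kv\rangle.\]
They are holomorphic in $Z$, and $\|Q_Z-I\|\le1/2$. By the Neumann series, $S_Z=Q_Z^{-1}J^*$ is holomorphic and has norm at most $2$.

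Let $g=\exp Y$ with $Y\in B_r$. By \eqref{Ad}, $L_gX_l=\sum_jA_{jl}(Y)X_jL_g$, so
\[\langle Q_YL_gu,L_gv\rangle_V=\langle L_gu,L_gv\rangle+\sum_l\langle L_gX_lu,L_gX_lv\rangle=m(g)\langle u,v\rangle_V.\]
For $u=Sf$ the right side is $m(g)\langle f,v\rangle=\langle L_gf,L_gv\rangle$. Since $L_gV=V$, this says that $Q_YL_gSf=J^*L_gf$, which is \eqref{conj}.\end{proof}

For $\lambda>1$, let $E_\lambda\subset H$ be the spectral subspace of $S$ belonging to $[1/\lambda,1]$. On $E_\lambda$ the operator $S$ has an inverse of norm at most $\lambda$. Since $S$ is injective, $E=\bigcup_\lambda E_\lambda$ is dense in $H$.

\begin{prop}\label{series} For each $f\in E$ there is a bounded holomorphic map $\Psi:D_r\to H$ with $\Psi(Y)=L_{\exp Y}f$ for $Y\in B_r$.\end{prop}

\begin{proof} Let $f\in E_\lambda$ and $f_k=S^{-k}f$, so that $\|f_k\|\le\lambda^k\|f\|$. Define
\begin{equation}\label{dyson}\Psi(Z)=f+\sum_{k\ge1}\ \int\limits_{1>s_1>\dots>s_k>0}(ZS_{s_1Z})\cdots(ZS_{s_kZ})\,f_k\ ds_1\cdots ds_k.\end{equation}
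Each factor $ZS_{sZ}$ is an operator on $H$ of norm at most $2r$, holomorphic in $Z\in D_r$, and the simplex has volume $1/k!$. So the $k$th term is holomorphic and has norm at most $(2r\lambda)^k\|f\|/k!$. Hence $\Psi$ is holomorphic and bounded.

Now fix $Y\in B_r$ and put $u_k(s)=L_{\exp sY}f_k$ for $0\le s\le1$. Since $f_k=Sf_{k+1}\in V$, equations \eqref{ftc} and \eqref{conj} give
\[u_k(s)=f_k+\int_0^sYS_{\sigma Y}\,u_{k+1}(\sigma)\,d\sigma.\]
Iterating $k$ times expresses $u_0(1)=L_{\exp Y}f$ as the sum of the terms of $\Psi(Y)$ of order less than $k$, plus a remainder. The remainder is the $k$th integral in \eqref{dyson} with $u_k(s_k)$ in place of $f_k$. Its norm is $O((2r\lambda)^k/k!)$, which tends to zero.\end{proof}

\section{Bergman representation spaces}\label{berg}

Decrease $r$ so that $\exp$ maps $D_r$ biholomorphically onto an open set $W\subset K$, and maps $B_r$ onto an open subset of $N$. Then decrease $\epsilon_0$ and $U$ so that $\epsilon_0<r$, $U\subset\exp B_r$, and $\exp(D_{\epsilon_0})U\subset W$. These choices depend only on $G$ and the norm on $\g$. Fix any $\epsilon<\epsilon_0$.

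\begin{prop}\label{dense} The restrictions to $G$ of the functions in $L^2\mathcal O(M_\epsilon)$ include a dense subset of $L^2(G)$.\end{prop}

\begin{proof} Let $f\in E$, take $\Psi$ from Prop.\ \ref{series}, and put $\psi=\Psi\circ\exp^{-1}:W\to H$. For each $h\in U$,
\begin{equation}\label{equiv}\psi(\exp(Z)h)=L_h\Psi(Z)\qquad(Z\in D_{\epsilon_0}),\end{equation}
because both sides are holomorphic in $Z$ and equal $L_{\exp(Z)h}f$ for small real $Z$. Given a real function $w\in C_c(G)$, define
\[F(Y,g)=\langle L_g\Psi(iY),w\rangle=\int_G\Psi(iY)(gx)\,w(x)\,dx.\]
By \eqref{equiv}, $F(Y,ht)=\langle L_t\,\psi(\exp(iY)h),w\rangle$ for $h\in U$. Thus $F$ is holomorphic in every chart $\kappa_t$. Minkowski's inequality and the right invariance of $dg$ give
\[\|F(Y,\cdot)\|_{L^2(G)}\le\|w\|_{L^1(G)}\,\|\Psi(iY)\|.\]
The right side is bounded in $Y$, so $F\in L^2\mathcal O(M_\epsilon)$.

Finally, $F(0,g)=\int_Gf(gx)w(x)\,dx$ converges to $f$ in $L^2(G)$ as $w$ runs through an approximate identity, and $E$ is dense.\end{proof}

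\begin{proof}[Proof of Thm.\ \ref{main}] Only the kernel remains to be found. If $\mathcal R(t)=I$, then by Prop.\ \ref{dense} right translation by $t$ fixes a dense subset of $L^2(G)$. It therefore fixes every function in $C_c(G)$, and so $t=e$.\end{proof}

For the corollary we take the polar decomposition of the restriction map, an idea of \'Olafsson and \O rsted \cite{OO}.

\begin{proof}[Proof of Cor.\ \ref{regular}] Let $\rho F=F(0,\cdot)$, and let $U'$ be a compact neighborhood of $e\in G$. The mean value inequality gives $|F(0,e)|^2\le C\int_{B_\epsilon\times U'}|F|^2$ for holomorphic $F$. Apply this to $\mathcal R(t)F$ and integrate in $t$ to get
\[\|\rho F\|^2\le C\,\|F\|^2\int_{U'}m(h)\,dh.\]
So $\rho:L^2\mathcal O(M_\epsilon)\to L^2(G)$ is bounded. It is injective, since $G$ is totally real of maximal dimension and meets every component of $M_\epsilon$. It has dense range by Prop.\ \ref{dense}, and it commutes with right translations. Hence the partial isometry in its polar decomposition is a unitary intertwining operator.\end{proof}

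\begin{rem} The choice of model for the tube does not matter. Let $M'$ be a complexification of $G$ with a right action of $G$ by biholomorphisms and an equivariant retraction onto $G$, as in \cite{HHK}. Near $e$, the identity map of $G$ extends to a local biholomorphism $\theta$ from $K$ to $M'$. The argument for \eqref{equiv} shows that $(Y,g)\mapsto\theta(\exp iY)g$ is an equivariant local biholomorphism $M_\epsilon\to M'$ for small $\epsilon$. If two points $(Y,g)$ and $(Y',g')$ have the same image, the retraction shows that $g'g^{-1}$ is close to $e$, so the map is injective for small $\epsilon$. Moreover, Prop.\ \ref{dense}, and with it faithfulness, passes by restriction to every invariant neighborhood of $G$ inside $M_\epsilon$.\end{rem}

\section{The Heisenberg group}

Let $G=\mathbb H_3(\mathbb R)$, with orthonormal basis satisfying $[X_1,X_2]=X_3$, and let $K=\mathbb H_3(\mathbb C)$. In terms of the matrix entries $z_j=x_j+iy_j$, with $z_3$ in the corner, the map $(Y,g)\mapsto\exp(iY)g$ identifies $M_\epsilon$ with
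\[\{y_1^2+y_2^2+(y_3-x_2y_1)^2<\epsilon^2\}\subset\mathbb C^3.\]
This is the tube of \cite[Sect.\ 5]{DP1}. For $Z=\sum\zeta_jX_j$, the operator $S_Z$ of Lemma \ref{family} is the weak inverse of
\[1-(X_1+\zeta_2X_3)^2-(X_2-\zeta_1X_3)^2-X_3^2.\]
Della Sala and Perez close their paper by asking which representation their construction yields in this example. For small $\epsilon$, Cor.\ \ref{regular} gives the answer: it is the regular representation. By the Plancherel theorem, this is the direct integral of the Schr\"odinger representations, each with infinite multiplicity.

\end{document}
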